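\documentclass{amsart}
\usepackage{amsmath,amssymb}

\newtheorem{The}{Theorem}[section]
\newtheorem{Pro}[The]{Proposition}
\newtheorem{lem}[The]{Lemma}
\newtheorem{Cor}[The]{Corollary}
\theoremstyle{definition}
\newtheorem{Def}[The]{Definition}
\newtheorem{Rem}[The]{Remark}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\sub}{\subseteq}
\newcommand{\tA}{\mathsf{A}}
\newcommand{\tB}{\mathsf{B}}
\newcommand{\tC}{\mathsf{C}}
\newcommand{\tD}{\mathsf{D}}
\newcommand{\tBC}{\mathsf{BC}}

\begin{document}

\title[The structure of extended affine root supersystems]{A Short Proof of the Structure Theorem for Extended Affine Root Supersystems}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
An extended affine root supersystem is an extension of a locally finite root supersystem by an abelian group. Yousofzadeh's structure theorem describes the tame irreducible ones by means of at most four subsets of that group. We give a short proof of this theorem, in arbitrary rank and for an arbitrary abelian group. The proof begins with the nonsingular roots and reads off the real roots from them. It also covers the types $C(1,2)$ and $C(2,2)$, which the original statement leaves out.
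\end{abstract}

\maketitle
\setcounter{section}{-1}

\section{Introduction}
The root systems of extended affine Lie algebras and their relatives are studied by factoring out the radical of the form. The quotient is a locally finite root system $\dot R$, and one has to determine the fibres $S_\alpha$ over its roots; see \cite{AABGP}, \cite{Yos}, \cite{LN} and \cite{AYY}. For Lie superalgebras there are also nonsingular roots, that is, self-orthogonal roots outside the radical. V.~Serganova \cite{Ser} classified the finite root systems of this kind. M.~Yousofzadeh classified the locally finite ones \cite{Y1} and introduced extended affine root supersystems \cite{Y}. Her structure theorem \cite[Thm.~2.2]{Y} describes the tame irreducible ones that have a nonsingular root, apart from the types $A(\ell,\ell)$, $BC(1,1)$, $C(1,2)$ and $C(2,2)$. She later treated the last three types, together with $A(1,1)$, in \cite{Y3}.

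The closest related work is that of M.~Gorelik and A.~Shaviv \cite{GS}, who compute the fibres of affine generalized reflection root systems. These lie in finite dimensional complex vector spaces, and exactly one of $\beta\pm\delta$ is required to be a root when $\delta$ is nonsingular and $(\beta,\delta)\ne0$. The theorem of \cite{Y} allows infinite rank and torsion, and it allows both of $\beta\pm\delta$ to be roots.

The proof in \cite{Y} starts with the real roots. It lifts a base taken from a table of eighteen cases, produces a reflectable set for the real part type by type, and then compares real and nonsingular fibres through lists of inclusions depending on the type. The root string property is obtained from local finiteness and a reduction to finite sub-supersystems.

In this work we go in the opposite order. We lift a basis chosen so that all nonsingular fibres are at once equal, up to sign, to a single set $F$. Then we use the identity
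$$S_{\delta+\eta}\cup S_{\delta-\eta}=F\qquad(\delta,\eta\text{ nonsingular},\ (\delta,\eta)\neq0).$$
Usually only one of $\delta\pm\eta$ is a root, and its fibre is then $F$. When both are roots, the identity is the covering condition that appears in the theorem. No reflectable sets and no structure theory for the real part are needed. For the construction of the systems, we show that the root string property is equivalent to a closure condition which can be checked directly. This removes the arguments on local finiteness and finite sub-supersystems.

Several ingredients are known. Inclusions between fibres such as (\ref{sat}) below are the common tool of the works cited above, and the computation in our Claim~2 occurs in both \cite{Y} and \cite[\S6]{GS}. For type $C$, the covering condition is written as a union in \cite{Y}, where this form is credited to G.~Behboodi. Our basis is a variant of Kac's simple systems with one odd root \cite{K}, and \cite{Y} uses it in the same way for the imaginary types. The closure condition is the classical notion of a saturated set of weights \cite[\S13.4]{H}. We take from the literature only the list of the systems $\dot R$, which is part of the statement of the theorem.

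\section{Generic Properties}
Let $A$ be a nontrivial abelian group with a symmetric biadditive form $(\cdot,\cdot)$ taking values in a field of characteristic zero, and let $A^0$ be the radical of the form. For $Y\sub A$ and $m\in\Z$, we write $mY=\{my\mid y\in Y\}$ and denote by $\langle Y\rangle$ the subgroup generated by $Y$. If $(a,a)\neq0$, we put
$$n(b,a)=2(b,a)/(a,a).$$

\begin{Def}[{\cite[Def.~1.1]{Y}}]
Let $R\sub A$ and $R^\times=R\setminus A^0$. An element $a\in R^\times$ is \emph{real} if $(a,a)\ne0$ and \emph{nonsingular} otherwise. The set $R$ is an \emph{extended affine root supersystem} if
\begin{itemize}
\item[(S1)] $0\in R$ and $\langle R\rangle=A$;
\item[(S2)] $R=-R$;
\item[(S3)] $n(b,a)\in\Z$ for $a,b\in R$ with $a$ real;
\item[(S4)] for such $a,b$, we have $(b+\Z a)\cap R=\{b-pa,\dots,b+qa\}$ for some integers $p,q\geq0$ with $p-q=n(b,a)$;
\item[(S5)] if $a,b\in R$, $a$ is nonsingular and $(a,b)\neq0$, then $b+a\in R$ or $b-a\in R$.
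\end{itemize}
It is \emph{irreducible} if it has a real root and $R^\times$ has no partition into two nonempty orthogonal sets. It is \emph{tame} if $R\cap A^0\sub R^\times-R^\times$, and it is a \emph{locally finite root supersystem} if $A^0=\{0\}$. An \emph{isomorphism} is a group isomorphism that matches the roots and multiplies the form by a nonzero constant.
\end{Def}

For a real root $a$, the reflection $r_a(b)=b-n(b,a)a$ preserves $R$ by (S4).

\begin{lem}\label{string}
If $R$ satisfies {\rm(S2)} and {\rm(S3)}, then {\rm(S4)} is equivalent to
\begin{itemize}
\item[{\rm(S4$'$)}] $b-ma\in R$ for $a,b\in R$ with $a$ real, and all integers $1\le m\le n(b,a)$.
\end{itemize}
\end{lem}

\begin{proof}
In (S4) we have $p\geq n(b,a)$, which gives (S4$'$). Conversely, assume (S4$'$) and put $n=n(b,a)$ and $K=\{k\in\Z\mid b-ka\in R\}$. Since $n(b-ka,a)=n-2k$, condition (S4$'$) for $a$ or $-a$ shows that if $k\in K$, then every integer between $k$ and $n-k$ lies in $K$. So $K$ is a union of intervals centred at $n/2$, and $0\in K$. This gives (S4) unless $K=\Z$. In that case put $c=(b,b)/(a,a)$. For all large $k$ the root $b-ka$ is real, and
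$$n(a,b-ka)=\frac{n-2k}{k^2-nk+c}$$
is a nonzero integer. Hence $c$ is rational. But then the fraction tends to $0$ as $k\to\infty$, a contradiction.
\end{proof}

\begin{Cor}\label{quot}
If $R$ is an extended affine root supersystem and $A\ne A^0$, then its image $\bar R$ in $A/A^0$ is a locally finite root supersystem. It is irreducible if and only if $R$ is.
\end{Cor}

\begin{proof}
Conditions (S1)--(S3), (S4$'$) and (S5) pass to the image. In a partition of $R^\times$ into two orthogonal sets, roots with the same image lie in the same set, since otherwise they would be orthogonal to all of $R$.
\end{proof}

The \emph{type} of an irreducible $R$ is the isomorphism class of $\bar R$.

Suppose now that $R$ is an extended affine root supersystem in $A=\dot A\oplus A^0$, and let $\dot R\cong\bar R$ be its projection to $\dot A$. The \emph{fibre} over $\alpha\in\dot A$ is
$$S_\alpha=\{\sigma\in A^0\mid\alpha+\sigma\in R\}.$$
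It is empty exactly when $\alpha\notin\dot R$, and $S_{-\alpha}=-S_\alpha$. For $\alpha,\beta\in\dot R$ with $\alpha$ real, (S4$'$) and invariance under reflections give
\begin{align}
S_\beta-mS_\alpha&\sub S_{\beta-m\alpha}&&\text{if }1\le m\le n(\beta,\alpha),\label{sat}\\
S_{r_\alpha\beta}&=S_\beta&&\text{if }0\in S_\alpha.\label{refl}
\end{align}

\begin{lem}\label{key}
Let $\delta,\eta\in\dot R$ be nonsingular, with $(\delta,\eta)\ne0$ and $0\in S_\delta\cap S_\eta$. Then
$$S_{\delta+\eta}\cup S_{\delta-\eta}=S_\delta.$$
If moreover $\delta+\eta\notin\dot R$, then $S_{\delta-\eta}=S_\delta$ is a subgroup of $A^0$.
\end{lem}

\begin{proof}
Since $\eta\in R$, the inclusion $\supseteq$ follows from (S5). If $\eta-\delta\in\dot R$, then this root is real and $n(\eta,\eta-\delta)=1$, so (\ref{sat}) gives $S_{\delta-\eta}\sub S_\eta-S_{\eta-\delta}\sub S_\delta$. Replacing $\eta$ by $-\eta$, we get $S_{\delta+\eta}\sub S_\delta$.

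If $\delta+\eta\notin\dot R$, then $S_{\delta-\eta}=S_\delta$ contains $0$. As $r_{\delta-\eta}\eta=\delta$, we have $S_\eta=S_\delta$ by (\ref{refl}). Now (S5) gives $S_\delta-S_\delta=S_\delta-S_\eta\sub S_{\delta-\eta}=S_\delta$.
\end{proof}

We next recall the types, in coordinates like those of \cite[\S2]{Y2}. Let $T$ be the disjoint union of nonempty sets $T_1$ and $T_2$, of any cardinalities. Take orthogonal basis vectors $e_i$ $(i\in T)$ with $(e_i,e_i)=1$ for $i\in T_1$ and $(e_i,e_i)=-1$ for $i\in T_2$. Put
$$\Delta=\{\pm e_i\pm e_j\mid i\neq j\},\qquad\Sigma=\{\pm e_i\mid i\in T\},\qquad\Lambda_k=\{\pm2e_i\mid i\in T_k\}.$$
There are five \emph{classical} families.
\begin{center}\small
\renewcommand{\arraystretch}{1.25}
\begin{tabular}{|c|l|l|l|}
\hline
type&$\dot R^\times$&restriction&names in \cite{Y}\\
\hline
$\tA$&$\{e_i-e_j\mid i\ne j\}$&$|T_1|\ne|T_2|$ if finite&$\dot A(0,T)$, $\dot A(T,T')$\\
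$\tD$&$\Delta\cup\Lambda_1$&$|T|\geq3$&$\dot C(0,T)$, $D(1,T)$,\\
&&&$D(2,T)$, $D(T,T')$\\
$\tB$&$\Delta\cup\Lambda_1\cup\Sigma$&none&$B(1,T)$, $B(T,1)$, $B(T,T')$\\
$\tC$&$\Delta\cup\Lambda_1\cup\Lambda_2$&$|T_2|\geq2$&$C(1,T')$, $C(T,T')$\\
$\tBC$&$\Delta\cup\Lambda_1\cup\Lambda_2\cup\Sigma$&$|T_2|\geq2$&$BC(1,T')$, $BC(T,T')$\\
\hline
\end{tabular}
\end{center}
We write $N$ for the set of nonsingular roots of $\dot R$. In these families it consists of the roots with one index in $T_1$ and one in $T_2$. There are also three \emph{exceptional} types.
\begin{center}\small
\renewcommand{\arraystretch}{1.25}
\begin{tabular}{|c|l|l|}
\hline
type&real roots&$N$\\
\hline
$D(2,1,\lambda)$&$\pm e_0,\ \pm e_1,\ \pm e_2$&$\frac12(\pm e_0\pm e_1\pm e_2)$\\
$AB(1,3)$&$\pm e_0,\ \pm e_i,\ \pm e_i\pm e_j$ $\ (1\le i\neq j\le3)$&$\frac12(\pm e_0\pm e_1\pm e_2\pm e_3)$\\
$G(1,2)$&$\pm e_0,\ \pm2e_0$, the roots of $G_2$&$\pm e_0+v$, $v$ short in $G_2$\\
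\hline
\end{tabular}
\end{center}
Here the irreducible components of the real part are orthogonal, and their forms are scaled so that the elements of $N$ are self-orthogonal.

Each $\dot R=\dot R^\times\cup\{0\}$ in these tables is an irreducible locally finite root supersystem in $\dot A=\langle\dot R\rangle$. Up to isomorphism, the only other ones with a nonsingular root are $A(\ell,\ell)$ and $BC(1,1)$ \cite[Thms.~4.28 and 4.37]{Y1}. Our proofs do not use the completeness of the list.

Call a real root of $\dot R$ \emph{ordinary} unless it belongs to $\Sigma$ in type $\tB$ or $\tBC$, belongs to $\Lambda_1\cup\Lambda_2$ in type $\tC$ or $\tBC$, or is $\pm e_0$ in type $G(1,2)$.

\begin{lem}\label{list}
Let $\dot R$ be one of the systems in the tables.

{\rm(i)} The group $\dot A$ has a $\Z$-basis $\{\delta^*\}\cup\Pi$, with $\delta^*\in N$ and $\Pi$ a set of real roots, such that $N=\pm W\delta^*$ for the group $W$ generated by the $r_\alpha$, $\alpha\in\Pi$.

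{\rm(ii)} Ordinary roots exist, and each has the form $\delta-\eta$ with $\delta,\eta\in N$, $(\delta,\eta)\neq0$ and $\delta+\eta\notin\dot R$.
\end{lem}

\begin{proof}
(i) In the classical types, fix $t_k\in T_k$. Take $\delta^*=e_{t_1}-e_{t_2}$ and the roots $e_i-e_{t_k}$ $(i\in T_k\setminus\{t_k\},\ k=1,2)$. Together they form a basis of the lattice of integral vectors with coordinate sum $0$. The reflections carry $\delta^*$ to every $e_i-e_j$ with $i\in T_1$, $j\in T_2$. This settles type $\tA$. In the other types, adjoin to $\Pi$ the root
$$\theta=e_{t_1}\ \text{ in types }\tB,\tBC,\qquad\theta=2e_{t_1}\ \text{ in types }\tC,\tD.$$
We obtain a basis of all integral vectors, respectively of those with even coordinate sum, and so of $\dot A$. The orbit of $\delta^*$ now contains every $\pm e_i-e_j$ with $i\in T_1$, $j\in T_2$.

For $D(2,1,\lambda)$ and $AB(1,3)$, take $\delta^*=\frac12\sum_i e_i$ and $\Pi=\{e_i\mid i\neq0\}$. For $G(1,2)$, let $\Pi$ be a base of the system $A_2$ of short roots of $G_2$, and take $\delta^*=e_0+v$ with $v\in\Pi$. In these three cases $W\delta^*$ consists of the elements of $N$ with positive $e_0$-coordinate.

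(ii) Ordinary roots exist by the restrictions in the first table, and $(\delta,\eta)\ne0$ holds whenever $\delta-\eta$ is real. In the classical types, write an ordinary root as $u-v$, where $u=\pm e_i$, $v=\pm e_j$ and $i,j\in T_k$, with plus signs in type $\tA$. Choose $l\in T\setminus T_k$ and put $\delta=u-e_l$, $\eta=v-e_l$. If $i\neq j$, then $\delta+\eta$ has three nonzero coordinates. If $i=j$, then the type is $\tB$ or $\tD$ and $\delta+\eta\in\Lambda_2$. In neither case is it a root.

In $D(2,1,\lambda)$ and $AB(1,3)$, each real root is the difference of two elements of $N$ that differ in one or two signs. In $G(1,2)$, we have $\pm2e_0\in N-N$, and each root of $G_2$ is a difference of two short roots, so it too lies in $N-N$. In all three types a real root is parallel or orthogonal to $e_0$. If both $\delta\pm\eta$ were roots, one of them would therefore be the component of $2\delta$ orthogonal to $e_0$. By the second table, that component is not a root.
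\end{proof}

\section{Structure Theorem}
Fix $\dot R$ from the tables and an abelian group $A^0$. Extend the form of $\dot A$ to $\dot A\oplus A^0$ with radical $A^0$. A \emph{symmetric reflection subspace} of $A^0$ is a nonempty subset $E$ with $E-2E\sub E$. It satisfies $E=-E$, and it is called \emph{pointed} if $0\in E$.

\begin{Def}\label{datum}
A \emph{datum} consists of a subgroup $F$ and a subset $S$ of $A^0$ such that
\begin{itemize}
\item[(D1)] $0\in S$, $\langle S\rangle=A^0$, $F+S\sub S$, $2S\sub F$, and $S=F$ unless the type is $\tB$ or $\tBC$.
\end{itemize}
In types $\tC$ and $\tBC$, it also includes symmetric reflection subspaces $E_1,E_2$ such that
\begin{itemize}
\item[(D2)] $E_1\cup E_2=F$, and $E_k+2F\sub E_k$ whenever $|T_k|\geq2$;
\item[(D3)] $0\in E_1$ in type $\tC$, and $E_k+4S\sub E_k$ $(k=1,2)$ in type $\tBC$.
\end{itemize}
The set \emph{associated with the datum} is
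$$R=\begin{cases}
\dot R+A^0&\tA,\ \tD,\text{ exceptional},\\
(S-S)\cup(\Sigma+S)\cup((\Delta\cup\Lambda_1)+F)&\tB,\\
(S-S)\cup(\Sigma+S)\cup(\Delta+F)\cup(\Lambda_1+E_1)\cup(\Lambda_2+E_2)&\tBC,\\
F\cup(\Delta+F)\cup(\Lambda_1+E_1)\cup(\Lambda_2+E_2)&\tC.
\end{cases}$$
\end{Def}

By (D1), $S$ is a pointed reflection subspace containing $F$.

\begin{Pro}\label{construct}
The set $R$ associated with a datum is a tame irreducible extended affine root supersystem in $\dot A\oplus A^0$, of type $\dot R$.
\end{Pro}

\begin{proof}
The set $R$ is symmetric, projects onto $\dot R$ and contains $S$, so (S1)--(S3) hold. Its fibre over $0$ is $S-S$ and its fibre over some real root is $S$, which gives tameness. By Lemma~\ref{string} and Corollary~\ref{quot}, it remains to check (S4$'$) and (S5).

The set $\dot R+A^0$ inherits both from $\dot R$, so let the type be $\tB$, $\tC$ or $\tBC$. In type $\tB$ put $E_1=F$ and $E_2=\emptyset$. Then in all three types $E_k$ is the fibre over each element of $\Lambda_k$, and
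\begin{equation}\label{cover}
E_1\cup E_2=F,\qquad E_2+2F\sub E_2.
\end{equation}
Let $a=\alpha+\sigma$ and $b=\beta+\tau$ lie in $R$, with $\alpha,\beta\in\dot R$ and $\sigma,\tau\in A^0$.

\smallskip
\textbf{Step 1.} (S4$'$) holds. Let $\alpha$ be real and $1\le m\le n(\beta,\alpha)$. Then $\gamma=\beta-m\alpha$ lies in $\dot R$, and we must show that $\tau-m\sigma\in S_\gamma$.

Suppose first that $\gamma\in\Lambda_k$. The vector $\pm2e_i$ is not the midpoint of two distinct roots, as the $i$-th coordinate shows. So $\gamma$ is an end of its $\alpha$-string, whence $m=n(\beta,\alpha)$ and $\beta=r_\alpha\gamma\in\Lambda_k$. Thus $\tau\in E_k$ and $\beta=2u$, where $u=\pm e_i$ and $i\in T_k$. The possibilities for $(\alpha,m)$ are
$$(2u,2),\qquad(u\pm e_j,2)\ \text{ with }j\in T_k\setminus\{i\},\qquad(u,4)\ \text{ in types }\tB,\tBC.$$
Accordingly $\tau-m\sigma$ lies in $E_k-2E_k$, $E_k-2F$ or $E_k-4S$, and hence in $E_k$.

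Suppose next that $\gamma\notin\Lambda_1\cup\Lambda_2$. Call a vector even or odd according to its coordinate sum; the odd roots are those in $\Sigma$. By (D1), each of $\tau$ and $m\sigma$ lies in $F$ or in $S$ according as the corresponding vector $\beta$ or $m\alpha$ is even or odd. If both vectors are even, then $\tau-m\sigma\in F\sub S_\gamma$. If just one is odd, then $\tau-m\sigma\in S=S_\gamma$. If both are odd, then $\alpha,\beta\in\Sigma$, which forces $\beta=\alpha$ and $m=1$. In this case $\tau-\sigma\in S-S=S_\gamma$.

\smallskip
\textbf{Step 2.} (S5) holds. Let $\alpha\in N$ and $(\alpha,\beta)\neq0$. If $\beta$ is real, then $n(a,\pm b)\geq1$ for one of the signs, and Step~1 and (S2) give the assertion. If $\beta\in N$, then $\tau\pm\sigma\in F$. When $\alpha$ and $\beta$ share just one index, one of $\beta\pm\alpha$ lies in $\Delta$, and we are done. When they share both, we may assume, replacing $a$ by $-a$ if necessary, that $\beta+\alpha\in\Lambda_1$ and $\beta-\alpha\in\Lambda_2$. By (\ref{cover}), either $\tau+\sigma\in E_1$, or $\tau+\sigma\in E_2$ and then $\tau-\sigma\in E_2$. So $b+a$ or $b-a$ lies in $R$.
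\end{proof}

\begin{The}\label{main}
Let $\dot R$ be any of the systems in the two tables. Up to isomorphism, the tame irreducible extended affine root supersystems of type $\dot R$ with radical $A^0$ are exactly the sets associated with the data of Definition~\ref{datum}.
\end{The}

\begin{proof}
One direction is Proposition~\ref{construct}. For the other, let $R\sub A$ be tame and irreducible of type $\dot R$. After rescaling the form, identify $\bar R$ with $\dot R$. Lift each element of the basis constructed in Lemma~\ref{list}(i) to a root in $R$. This gives a splitting $A=\dot A\oplus A^0$ in which $0\in S_\alpha$ for all $\alpha\in\{\delta^*\}\cup\Pi$. Put $F=S_{\delta^*}$.

\smallskip
\textbf{Claim 1.} \emph{$F$ is a subgroup, and it is the fibre over every nonsingular root and every ordinary root.}

By (\ref{refl}) and Lemma~\ref{list}(i), each nonsingular fibre is $F$ or $-F$, and so contains $0$. The claim now follows from Lemma~\ref{key}, applied to the pairs $\delta,\eta$ of Lemma~\ref{list}(ii).

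\smallskip
\textbf{Claim 2.} \emph{In types $\tB$ and $\tBC$, all roots in $\Sigma$ have the same fibre $S$, and $0\in S$, $F+S\sub S$, $2S\sub F$. In type $G(1,2)$, we have $S_{\pm e_0}=F$.}

Let $u,v$ be orthogonal real roots with $v\pm u\in N$. Since $n(v-u,-u)=2$, (\ref{sat}) gives
$$F+S_u\sub S_v,\qquad F+2S_u\sub F.$$
Exchanging $u$ and $v$, we see that $S_u=S_v$. In types $\tB$ and $\tBC$, apply this to $u=\pm e_i$ and $v=\pm e_j$ with $i\in T_1$, $j\in T_2$, and recall that $0\in S_\theta$. In type $G(1,2)$, apply it to $u=\pm e_0$ and a short root $v$ of $G_2$, which is ordinary.

\smallskip
\textbf{Claim 3.} \emph{In types $\tC$ and $\tBC$, all roots in $\Lambda_k$ have the same fibre $E_k$. The sets $E_1,E_2$ are symmetric reflection subspaces satisfying {\rm(D2)} and {\rm(D3)}.}

If $|T_k|\geq2$, the reflections in the ordinary roots $e_i\pm e_j$ $(i\ne j$ in $T_k)$ generate a group that is transitive on $\Lambda_k$. Otherwise $k=1$, and $r_\theta$ exchanges the two elements of $\Lambda_1$. So the first assertion follows from (\ref{refl}). Lemma~\ref{key} for the roots $e_{t_1}\pm e_{t_2}$ gives $E_1\cup E_2=F$. In type $\tC$ we have $0\in S_\theta=E_1$. Finally, apply (\ref{sat}) with $\beta=2e_i\in\Lambda_k$ and $m=n(\beta,\alpha)$. The choices $\alpha=2e_i$, $\alpha=e_i-e_j$ (if $T_k$ contains some $j\neq i$) and $\alpha=e_i$ (in type $\tBC$) show that $E_k-2E_k$, $E_k-2F$ and $E_k-4S$, respectively, lie in $E_k$. As $F=-F$ and $S=-S$, the claim follows.

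\smallskip
Put $S=F$ in the types other than $\tB$ and $\tBC$. The claims show that all fibres over nonzero roots are as in Definition~\ref{datum}. They lie in $S$, so tameness gives $S_0\sub S-S$. Some real root $\alpha$ has fibre $S$, so (\ref{sat}) with $\beta=\alpha$ and $m=1$ gives $S-S\sub S_0$. Lastly $R\sub\dot A+\langle S\rangle$, so $\langle S\rangle=A^0$ by (S1). We have obtained a datum, and $R$ is the set associated with it.
\end{proof}

\begin{Rem}
Theorem~\ref{main} contains both directions of all four parts of \cite[Thm.~2.2]{Y}. The translation is as follows.

Part (i) there concerns the types $\tA$, $\tB$, $\tD$ and the exceptional types. Its conditions are equivalent to (D1), since $2S+F\sub F$ means $2S\sub F$, and (D1) makes $S$ a pointed reflection subspace. In type $\tB$, its set $\dot R_{sh}$ is $\Sigma$. In the other types $S=F=A^0$, and its formula reduces to $\dot R+A^0$.

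Part (ii) is type $\tBC$, with $\dot R_{sh}=\Sigma$, $\dot R^k_{ex}=\Lambda_k$ and $\dot R_{lg}\cup\dot R_{ns}^\times=\Delta$. In place of $E_1\cup E_2=F$, it requires that $F+E_k\sub F$, that $S+E_k\sub S$, and that $\{\sigma+\tau,\sigma-\tau\}$ meets $E_1\cup E_2$ for all $\sigma,\tau\in F$. The first condition says that $E_k\sub F$, and the second then follows from (D1). The third says that $F\sub E_1\cup E_2$, as one sees by taking $\tau=0$.

Parts (iii) and (iv) are type $\tC$ with $|T_1|=1$ and $|T_1|\geq2$. The pair $(E_1,E_2)$ is called $(S,L)$ in the former and $(L_1,L_2)$ in the latter. Both parts assume $|T_2|>2$, whereas $|T_2|\geq2$ suffices here. As in \cite{Y}, the types $A(\ell,\ell)$ and $BC(1,1)$ are not included.
\end{Rem}

\begin{thebibliography}{99}

\bibitem{AABGP} B. Allison, S. Azam, S. Berman, Y. Gao and A. Pianzola, \emph{Extended affine Lie algebras and their root systems}, Mem. Amer. Math. Soc. 126 (1997), no. 603.

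\bibitem{AYY} S. Azam, H. Yamane and M. Yousofzadeh, \emph{Reflectable bases for affine reflection systems}, J. Algebra 371 (2012); arXiv:1101.0546.

\bibitem{GS} M. Gorelik and A. Shaviv, \emph{Generalized reflection root systems}, J. Algebra 491 (2017); arXiv:1507.08819.

\bibitem{H} J. E. Humphreys, \emph{Introduction to Lie Algebras and Representation Theory}, Springer, 1972.

\bibitem{K} V. G. Kac, \emph{Lie superalgebras}, Adv. Math. 26 (1977), 8--96.

\bibitem{LN} O. Loos and E. Neher, \emph{Reflection systems and partial root systems}, Forum Math. 23 (2011), 349--411.

\bibitem{Ser} V. Serganova, \emph{On generalizations of root systems}, Comm. Algebra 24 (1996), 4281--4299.

\bibitem{Yos} Y. Yoshii, \emph{Root systems extended by an abelian group and their Lie algebras}, J. Lie Theory 14 (2004), 371--394.

\bibitem{Y1} M. Yousofzadeh, \emph{Locally finite root supersystems}, Comm. Algebra 45 (2017); arXiv:1309.0074. Theorem numbers are as quoted in \cite{Y}.

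\bibitem{Y} M. Yousofzadeh, \emph{Extended affine root supersystems}, J. Algebra 449 (2016); arXiv:1502.03607. Numbering follows the revised arXiv version.

\bibitem{Y2} M. Yousofzadeh, \emph{Locally finite basic classical simple Lie superalgebras}, arXiv:1502.04586.

\bibitem{Y3} M. Yousofzadeh, \emph{Extended affine root supersystems of types $C(I,J)$ and $BC(1,1)$}, Publ. Res. Inst. Math. Sci. 59 (2023), 89--121.

\end{thebibliography}

\end{document}
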